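\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,dsfont,natbib,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathds{1}}

\begin{document}

\title{Identifiability and posterior consistency for nonparametric hidden Markov random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Markov random field on $\Z^d$ with finitely many states, observed through unknown and unrestricted emission distributions. We prove that the interaction and the emission distributions are identifiable when the latter are linearly independent and the former satisfies a rank condition in one direction. The condition holds for almost every interaction and for every Ising or Potts model with a nonzero coupling, whose range need not be known. We then show that the conditions on the prior used in i.i.d.\ density estimation give posterior consistency, and give the i.i.d.\ concentration rates when the neighborhood and the boundary condition are correctly specified. We also obtain root-$n$ estimators of the interaction, and Bayesian segmentations whose error approaches that of the oracle. No mixing assumption is made, so the results hold at critical points and under phase coexistence.
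\end{abstract}

\section{Introduction}

Hidden Markov random fields are a standard tool for clustering spatial data, for instance in image analysis \citep{GeGe84,ZhBrSm01} and in disease mapping \citep{GrRi02}. Each site $v$ of the lattice $\Z^d$ carries an unobserved label $X_v$ in a finite set, and the labels form a Markov random field. Given the labels, the observations $Y_v$ are independent and $Y_v$ has law $F_{X_v}$. The laws $F_i$ are the emission distributions. For $d=1$ and nearest neighbor interactions this is a hidden Markov model (HMM).

If the labels are independent, the $F_i$ cannot be recovered unless their form is restricted. The main lesson of the theory of nonparametric HMMs is that dependence removes this need. \citet{GaClRo16} prove identifiability when the transition matrix has full rank and the $F_i$ are linearly independent, see also \citet{AlMaRh09} and \citet{AlHoLe16}. \citet{Ve15a} proves posterior consistency, and \citet{Ve15b} gives concentration rates for the density of consecutive observations. \citet{MoRo24} prove an inversion inequality in $L_1$ and deduce rates for the emission densities under a cut posterior. Minimax estimation is studied in \citet{DeGaLa16} and \citet{Le18}.

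For $d\geq 2$ the asymptotic theory that we know of is parametric. \citet{FrPi90} estimate the temperature and the noise level of a planar Ising model observed through a binary symmetric channel. \citet{Yo89} and \citet{CoGi92} study maximum likelihood. The latter prove its consistency even in the presence of phase transitions, with identifiability as an assumption. To our knowledge, neither identifiability nor consistency of any procedure has been established on such lattices with nonparametric emissions.

Both tools of the one-dimensional theory fail there. The identifiability proofs split the observations into three groups that are independent given one label, and apply the theorem of \citet{Kr77}. A similar argument works on trees \citep{Ch96}, but one site does not disconnect $\Z^2$. The set of neighbors of a site does, yet in the usual Potts model many configurations of that set induce the same law at the site, so Kruskal's condition is violated. Next, the proofs of posterior consistency use the tests of \citet{GaRo14}, which rest on a Hoeffding inequality for mixing chains. No such inequality holds for the Ising model at low temperature, where the cost of a large deviation is proportional to the surface of the sample and not to its volume \citep{Sc87}.

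In this paper we show that dependence identifies nonparametric emission distributions in every dimension and at every temperature, and that the posterior distribution finds them. Theorem \ref{th:id} in Section \ref{sec:main} gives identifiability from a finite window, for interactions of any finite range that may involve any number of sites. When the neighborhood is known, the inverse map is Lipschitz in $L_1$. When it is not, a slightly stronger condition excludes competing Markov fields of every finite range. Theorem \ref{th:post} gives posterior consistency and concentration rates for the interaction and for each emission density. Section \ref{sec:seg} deals with the recovery of the labels and Section \ref{sec:md} with root-$n$ estimation. Examples are treated in Section \ref{sec:ex}. For two states and pair interactions the answer is complete: the model is identifiable if and only if the observations are not i.i.d.

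The proofs are collected in Appendices \ref{app:key} and \ref{app:other}.

\section{Settings and main Theorems}

\subsection{Notations}

Let $k\geq2$ and $[k]=\{1,\dots,k\}$. Fix a finite nonempty set $\cN=-\cN\subset\Z^d\setminus\{0\}$. The neighbors of a site $v$ are the points of $v+\cN$. The interior of $\Lambda\subset\Z^d$ is $\Lambda^\circ=\{v\in\Lambda: v+\cN\subset\Lambda\}$. We write $x_\Delta$ for the restriction of a configuration $x$ to $\Delta$, and $p(x_\Delta)$ for the corresponding marginal of a law $p$.

A \emph{kernel} $\gamma$ is a family of probability vectors $\gamma(\cdot\,|x_\cN)$ on $[k]$, indexed by $x_\cN\in[k]^\cN$. Its entries may vanish. A law on $[k]^\Lambda$ is \emph{$\gamma$-Markov} if
\[
\PP(X_v=i\,|\,X_{\Lambda\setminus\{v\}})=\gamma(i\,|X_{v+\cN})\qquad\text{for all } v\in\Lambda^\circ,\ i\in[k].
\]
This property is preserved by restriction to a subset of $\Lambda$.

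A clique is a set of sites that are pairwise neighbors. A \emph{potential} $\eta$ consists of one function $\eta_K:[k]^K\to\R$ for each clique $K$ up to translation, and is thus a finite-dimensional vector. The sample is indexed by the cube $\Lambda_n=\{1,\dots,n^{1/d}\}^d$, where $n$ runs through the $d$-th powers. The statistician models the labels by
\[
\mu_n^\eta(x)\propto\exp\Big(\sum_K\sum_v\eta_K(x_{v+K})\Big),\qquad x\in[k]^{\Lambda_n},
\]
with a free, periodic or fixed boundary condition. For $n$ large this law is $\gamma^\eta$-Markov, for a kernel $\gamma^\eta$ with positive entries that depends only on $\eta$.

The observations take values in $\R^q$. For a measure $P$ we write $P(h)=\int h\,dP$. Given a law $p$ on $[k]^\Lambda$ with $\Lambda$ finite, and emission distributions $F=(F_1,\dots,F_k)$, the law of $Y_\Lambda$ is
\[
P_{p,F}=\sum_x p(x)F_x,\qquad F_x=\bigotimes_{v\in\Lambda}F_{x_v}.
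\]
Let $\cF$ be the set of probability densities with respect to a $\sigma$-finite measure $\lambda$. In the Bayesian statements the parameter is $\theta=(\eta,f)$, where $f\in\cF^k$ and $F_i=f_i\lambda$. The likelihood $p_n^\theta$ is the density of $P_{\mu_n^\eta,F}$. The prior is $\pi=\pi_\eta\otimes\pi_f$ and the posterior is $\pi(\cdot\,|Y_{\Lambda_n})$. The prior $\pi_\eta$ may be carried by a submodel, such as the Potts model.

The true parameter is $\theta^*=(\eta^*,f^*)$, with kernel $\gamma^*=\gamma^{\eta^*}$ and emission distributions $F^*$. The true law of the labels on $\Lambda_n$ is any $\gamma^*$-Markov law $\mu_n^*$, and $\PP^*$ is the resulting law of $(X,Y)$. We say that \emph{the data come from one field} if the $\mu_n^*$ are the marginals of a $\gamma^*$-Markov law on $[k]^{\Z^d}$. There may be many such laws, and the true one need not be stationary or ergodic. The error made on the boundary condition is measured by
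\[
b_n=\max_x\log\frac{\mu_n^*(x)}{\mu_n^{\eta^*}(x)}.
\]
It vanishes when $\mu_n^*=\mu_n^{\eta^*}$, and it is always $O(n^{1-1/d})$, see Appendix \ref{app:key}.

Parameters are compared up to a permutation $\sigma$ of $[k]$, which acts on kernels by $(\sigma\gamma)(i|x_\cN)=\gamma(\sigma(i)|\sigma\circ x_\cN)$. Let $|\cdot|$ be the maximum norm on finite arrays. For a family $H$ of measurable functions from $\R^q$ to $[-1,1]$, put
\[
D_H(\gamma,F)=\min_\sigma\Big\{|\sigma\gamma-\gamma^*|+\max_{i}\sup_{h\in H}|F_{\sigma(i)}(h)-F_i^*(h)|\Big\}.
\]
We write $D$ when $H$ contains all these functions. The supremum is then $\|f_{\sigma(i)}-f_i^*\|_{L_1(\lambda)}$. We abbreviate $D_H(\gamma^\eta,F)$ to $D_H(\theta)$.

Finally, $N(\delta,\cF')$ is the $\delta$-covering number of $\cF'\subset\cF$ in $L_1(\lambda)$, and
\[
KL(f^*_i,f_i)=\int f_i^*\log\frac{f_i^*}{f_i}\,d\lambda,\qquad KL_2(f^*_i,f_i)=\int f_i^*\log^2\frac{f_i^*}{f_i}\,d\lambda .
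\]
A \emph{modulus} is a nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(\delta)\to\omega(0)=0$ as $\delta\to0$. Constants and moduli may depend on $\cN$, $k$ and the true parameter.

\subsection{Main Theorems}\label{sec:main}

Let $\cN^*=-\cN^*$ be a nonempty subset of $\cN$ such that $\gamma^*(\cdot\,|x_\cN)$ depends only on $x_{\cN^*}$. Let $u$ be a vertex of the convex hull of $\cN^*$. For each configuration $z$ on $\cN^*\setminus\{u\}$, define the $k\times k$ matrix
\[
G_z(j,i)=\gamma^*\big(i\,\big|\,x_u=j,\ x_{\cN^*\setminus\{u\}}=z\big).
\]
Our only assumption on the true parameter is the following.

\medskip
(I) The measures $F_1^*,\dots,F_k^*$ are linearly independent, and for some choice of $\cN^*$ and $u$ at least one of the following holds:

\quad (Ia) $\cN^*=\cN$ and every $G_z$ is invertible;

\quad (Ib) all the principal minors of every $G_z$ are nonzero.
\medskip

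For a Markov chain with positive transition matrix $Q$, (Ia) says that $Q$ has full rank, which is the condition of \citet{GaClRo16}. Condition (Ib) does not involve $\cN$, which may then be much larger than the true neighborhood.

\begin{theorem}\label{th:id}
Assume (I). There are a finite set $W\subset\Z^d$, depending only on $\cN$, and a modulus $\omega$ with the following property. For every $\gamma^*$-Markov law $p^*$ on $[k]^W$, every kernel $\gamma$, every $\gamma$-Markov law $p$ on $[k]^W$ and all probability measures $F_1,\dots,F_k$,
\[
D(\gamma,F)\leq\omega\big(\|P_{p,F}-P_{p^*,F^*}\|_{TV}\big).
\]
Under (Ia), one can take $\omega(\delta)=C\delta$.
\end{theorem}

No rank or positivity condition is imposed on the competitor $(\gamma,F)$. A competitor with fewer than $k$ states is covered by giving probability zero to the remaining states, and then $D(\gamma,F)\geq\min\gamma^*>0$. Under (Ib) we may also enlarge $\cN$ until it contains the neighborhood of the competitor. This gives the following statement.

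\begin{corollary}\label{cor:id}
Assume (I) with (Ib), and that the data come from one field. Every representation of the law of $Y$ by a hidden Markov random field with at most $k$ states, of any finite range, has exactly $k$ states, kernel $\gamma^*$ and emission distributions $F^*$, up to a permutation. In particular, among models satisfying (I) with (Ib), the law of $Y$ determines the number of states, the interaction graph, the kernel and the emission distributions.
\end{corollary}

We turn to the posterior distribution. For consistency we use two assumptions.

\medskip
(A1) The potential $\eta^*$ is in the support of $\pi_\eta$, and $\pi_f(\max_iKL(f_i^*,f_i)\leq\epsilon)>0$ for all $\epsilon>0$.

\smallskip
(A2) For all $\delta,\zeta>0$ there are $r>0$ and sets $\cF_n\subset\cF$ such that, for $n$ large,
\[
\pi_f\big((\cF_n^k)^c\big)\leq e^{-rn},\qquad \log N(\delta,\cF_n)\leq\zeta n.
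\]

For rates we use their quantitative versions. Let $\tilde\epsilon_n\leq\epsilon_n$ tend to zero, with $n\tilde\epsilon_n^2\to\infty$.

\medskip
(B1) For some $c_1>0$,
\[
\pi\Big(|\eta-\eta^*|\leq\tilde\epsilon_n^2,\ \max_iKL(f_i^*,f_i)\leq\tilde\epsilon_n^2,\ \max_iKL_2(f_i^*,f_i)\leq\tilde\epsilon_n^2\Big)\geq e^{-c_1n\tilde\epsilon_n^2}.
\]

(B2) For all $c_2>0$ there are sets $\cF_n\subset\cF$ such that, for $n$ large,
\[
\pi_f\big((\cF_n^k)^c\big)\leq e^{-c_2n\tilde\epsilon_n^2},\qquad \log N(\epsilon_n,\cF_n)=O(n\epsilon_n^2).
\]

\begin{theorem}\label{th:post}
Assume (I). In a) and b), assume that the data come from one field.
\begin{enumerate}[label=\alph*)]
\item Under (A1), for every finite family $H$ and every $\epsilon>0$,
\[
\pi(D_H(\theta)>\epsilon\,|\,Y_{\Lambda_n})\to0\qquad\PP^*\text{-almost surely.}
\]
\item Under (A1) and (A2), the same holds with $D$ in place of $D_H$.
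\item Under (Ia), (B1) and (B2), if $b_n=O(n\tilde\epsilon_n^2)$, then for some constant $M$,
\[
\EE^*\,\pi(D(\theta)>M\epsilon_n\,|\,Y_{\Lambda_n})\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The assumptions on $\pi_f$ are those of i.i.d.\ density estimation, see \citet{GhGhVa00}, and they are checked state by state. The prior $\pi_\eta$ may charge arbitrarily strong interactions. If it has a positive continuous density at $\eta^*$ on some linear space of potentials, its part of (B1) holds as soon as $n\tilde\epsilon_n^2\geq\log n$.
\end{remark}

\begin{remark}
The condition on $b_n$ is void when the boundary condition is correctly specified. Otherwise it holds for $\tilde\epsilon_n\geq n^{-1/(2d)}$, and we do not know whether the posterior then attains faster rates. The estimators of Section \ref{sec:md} have no such restriction.
\end{remark}

Here is the idea behind Theorem \ref{th:id}. By linear independence, a competing field must be the image of $X$ under a $k\times k$ matrix $B$, possibly with negative entries, applied at every site. Giving all the competing labels around the origin the value $j$ makes the origin independent of the exterior. For $X$, this operation amounts to weighting each surrounding site by the $j$-th column of $B$. We show that if this column has two nonzero entries, then dependence passes through any number of weighted layers, without cancellation. Hence $B$ is a permutation matrix. The use of matrices of rank one to detect sparse columns is in the spirit of \citet{Kr77}. The passage through a layer is proved by eliminating one site at a time, as in the zero forcing rule of \citet{AIM08}.

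The proof of Theorem \ref{th:post} follows the testing method of \citet{Ba88}, as in \citet{Ve15a}. The tests come from the next lemma.

\begin{lemma}\label{lem:test}
Assume (I). There are constants $c,C>0$ and a modulus $\omega$, linear under (Ia), with the following property. For $n$ large, every $t>0$ and every finite family $H$, there is a measurable set $E_n$ such that
\[
\PP^*(Y_{\Lambda_n}\notin E_n)\leq C(1+\#H)e^{-cnt^2},\qquad
P_{\mu,F}(E_n)\leq C(1+\#H)e^{-cnt^2},
\]
the second bound holding whenever $\mu$ is a $\gamma$-Markov law on $[k]^{\Lambda_n}$ and $D_H(\gamma,F)>\omega(t)$.
\end{lemma}

The errors are exponential in the volume even when empirical averages do not concentrate at that speed. The reason is that the empirical frequencies of patterns always concentrate around the \emph{set} of $\gamma$-Markov laws. This goes back to the coding method of \citet{Be74}, see also \citet{Co92} for fully observed fields. The inversion inequality is uniform over these sets, so it keeps them apart after the emissions are applied.

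\subsection{Recovering the labels}\label{sec:seg}

In applications the aim is usually a segmentation of the sample. Fix a countable algebra $\cA$ that generates the Borel sets of $\R^q$. A \emph{local classifier} is a map $\psi:(\R^q)^{W'}\to[k]$, with $W'$ finite and $0\in W'$, that depends on each coordinate only through a finite partition into sets of $\cA$. Its error rate on a configuration $x$ is
\[
e_n(\psi,x)=\min_\sigma\frac1{\#V_n}\sum_{v\in V_n}\one\{\psi(Y_{v+W'})\neq\sigma(x_v)\},\qquad V_n=\{v:v+W'\subset\Lambda_n\}.
\]
Let $\bar e_n(\psi)$ be the expectation of $e_n(\psi,x)$ when $x$ is drawn from the posterior distribution of the labels. Enumerate the local classifiers as $\psi_1,\psi_2,\dots$, and let $\hat\psi_{n,M}$ minimize $\bar e_n$ among the first $M$ of them.

\begin{theorem}\label{th:seg}
Assume (I) and (A1), and that the data come from one field. Then $\PP^*$-almost surely, $\bar e_n(\psi)-e_n(\psi,X)\to0$ for every local classifier $\psi$. If moreover $X$ is stationary and ergodic, then $\PP^*$-almost surely
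\[
\lim_{M\to\infty}\lim_{n\to\infty}e_n(\hat\psi_{n,M},X)=1-\EE^*\max_i\PP^*(X_0=i\,|\,Y_{\Z^d}).
\]
\end{theorem}

The right-hand side is the error probability of an oracle who knows the parameter and the phase and who observes $Y$ on the whole lattice. The proof uses the unbiased estimates of the loss from universal denoising \citep{WeOrSeVeWe05,DeWe05}, where the emission distributions are assumed to be known.

\subsection{Root-$n$ estimation}\label{sec:md}

The inversion inequality also yields minimum distance estimators. They use neither a partition function nor a boundary condition.

\begin{proposition}\label{prop:md}
Assume (I) with (Ia). The following bounds hold for $n$ large, uniformly over the $\gamma^*$-Markov laws $\mu_n^*$.
\begin{enumerate}[label=\alph*)]
\item There is an estimator $\hat\gamma$, defined from $k$, $\cN$ and the data alone, such that $\EE^*\min_\sigma|\sigma\hat\gamma-\gamma^*|\leq Cn^{-1/2}$.
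\item For every $\epsilon>0$ and every known class $\cF'$ containing the $f_i^*$, there is an estimator $(\hat\gamma,\hat F)$ such that
\[
\EE^*D(\hat\gamma,\hat F)\leq3\epsilon+C\sqrt{\frac{1+\log N(\epsilon,\cF')}{n}}.
\]
\end{enumerate}
\end{proposition}

For a H\"older ball of order $\beta$ on $[0,1]^q$, part b) gives the rate $n^{-\beta/(2\beta+q)}$. This is the minimax rate of the easier problem in which the labels are observed.

\section{Examples of fields and priors}\label{sec:ex}

We first check Assumption (I) for the usual fields. We then consider Gaussian mixture priors and Dirichlet process priors, two families studied for chains by \citet{Ve15a}.

\subsection{Ising and Potts fields}

The Potts model with external field $a\in\R^k$ and real couplings $J_w=J_{-w}$, $w\in\cN$, gives to $x$ the weight
\[
\exp\Big(\sum_va_{x_v}+\sum_{\{v,v'\}:\,v'-v\in\cN}J_{v'-v}\one\{x_v=x_{v'}\}\Big).
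\]
For $k=2$ this is the Ising model, and the kernel of every pair potential arises in this way.

\begin{proposition}\label{prop:potts}
\begin{enumerate}[label=\alph*)]
\item A Potts model satisfies (Ib) as soon as one coupling is nonzero. It satisfies (Ia) if $J_u\neq0$ for a vertex $u$ of the convex hull of $\cN$.
\item Conditions (Ia) and (Ib) hold for all potentials outside a closed set of Lebesgue measure zero.
\item For a hidden Ising model on $\Z^d$, the law of $Y$ determines the kernel and the emission distributions up to a permutation, among all two-state hidden Markov random fields of finite range, if and only if $Y$ is not i.i.d.
\end{enumerate}
\end{proposition}

Each coupling is half a log odds ratio of the kernel. Our bounds on the kernel therefore apply to the couplings in a neighborhood of the truth.

\subsection{Mixtures of Gaussians}

Let $q=1$ and let $\lambda$ be the Lebesgue measure. Under the prior, the $f_i$ are independent location mixtures of Gaussian densities. Each mixing distribution follows a Dirichlet process with Gaussian base measure, and each bandwidth has an independent inverse gamma distribution.

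Suppose that the $f_i^*$ satisfy the hypotheses of Theorem 1 of \citet{ShToGh13} with smoothness $\beta$. These are a local H\"older condition, moment conditions on the derivatives and exponential tails. Its proof establishes, for a single density, the prior mass bound of (B1) and the two bounds of (B2), where $\tilde\epsilon_n$ and $\epsilon_n$ equal $n^{-\beta/(2\beta+1)}$ up to powers of $\log n$. Independence and a union bound extend them to $k$ densities. Theorem \ref{th:post} then gives the following result, for a prior that does not depend on $\beta$.

\begin{corollary}
In this setting, assume (I) with (Ia) and $\mu_n^*=\mu_n^{\eta^*}$. Let $\pi_\eta$ have a positive continuous density on a linear space of potentials containing $\eta^*$. Then for some $t>0$,
\[
\EE^*\,\pi\big(D(\theta)>n^{-\beta/(2\beta+1)}(\log n)^t\,\big|\,Y_{\Lambda_n}\big)\to0.
\]
\end{corollary}

\subsection{Discrete emission distributions}

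Let the observations take values in $\{1,2,\dots\}$ and let $\pi_f=DP(\alpha G_0)^{\otimes k}$, with $G_0(l)>0$ for all $l$. For chains, \citet{Ve15a} proves consistency when $\sum_lf_i^*(l)/G_0(l)<\infty$, and shows that this condition is almost necessary for the Kullback-Leibler assumption of that paper. Under (I), consistency itself requires no tail condition, just as in the i.i.d.\ result of \citet{Fr63}.

\begin{proposition}\label{prop:dp}
Assume (I), that $\eta^*$ is in the support of $\pi_\eta$, and that the data come from one field. With the prior above, $\pi(D(\theta)>\epsilon\,|\,Y_{\Lambda_n})\to0$ $\PP^*$-almost surely for all $\epsilon>0$.
\end{proposition}

\appendix

\section{Proofs of key results}\label{app:key}

The constants $c,C$ and those implied by $O(\cdot)$ do not depend on $n$, on $H$, on the competing parameter or on the choice of a $\gamma^*$-Markov law. Bounds on arrays are entrywise.

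We use two elementary facts about a $\gamma^*$-Markov law on a finite set $\Lambda$ and a subset $\Delta\subset\Lambda^\circ$.
\begin{enumerate}[label=(F\arabic*)]
\item Every configuration on $\Delta$ has probability at least $(\min\gamma^*)^{\#\Delta}$.
\item The conditional law of $X_\Delta$ given $X_{\Lambda\setminus\Delta}$ is determined by $\gamma^*$, and depends only on the labels in $(\Delta+\cN^*)\setminus\Delta$.
\end{enumerate}
The first follows by successive conditioning. The second holds because $\gamma^*$ is positive and determines the ratio of the probabilities of two configurations that differ at one interior site.

By (F2), the ratio $\mu_n^*(x)/\mu_n^{\eta^*}(x)$ equals the ratio of the marginals on $\Lambda_n\setminus\Lambda_n^\circ$. Under $\mu_n^{\eta^*}$ the conditional probabilities of a single label given the others are bounded below at all sites. Hence $b_n\leq C\,\#(\Lambda_n\setminus\Lambda_n^\circ)=O(n^{1-1/d})$.

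\subsection*{Proof of Theorem \ref{th:id}}

We begin by constructing a norm adapted to the vertex $u$. The linear forms $\ell$ on $\R^d$ such that $\ell(u)>\ell(v)$ for all $v\in\cN^*\setminus\{u\}$ form a nonempty open cone. They satisfy $\ell(u)>0$, since $-u\in\cN^*$. Choose linearly independent forms $\ell_1,\dots,\ell_d$ in this cone with $\ell_i(u)=1$, and put
\[
\|v\|=\max_i|\ell_i(v)|,\qquad U_r=\{v\in\Z^d:\|v\|\leq r\},\qquad L_r=U_r\setminus U_{r-1}.
\]
Then $U_0=\{0\}$ and $\cN^*\subset L_1$. Given a site $a\neq0$, choose $i$ and a sign $s$ such that $s\ell_i(a)=\|a\|$, and let $w(a)=a+su$. For $v\in\cN^*\setminus\{su\}$ we have $s\ell_i(v)<1$. Therefore
\begin{equation}\label{eq:geo}
\|w(a)\|=\|a\|+1,\qquad \|a'\|>\|a\|\quad\text{for all }a'\in(w(a)+\cN^*)\setminus\{a\}.
\end{equation}

Let $m$ be the smallest integer with $\cN\subset U_m$, so that $m=1$ under (Ia). Let $W$ be a cube containing $U_{2m+1}$. Then $U_{m+1}\subset W^\circ$. There are finitely many possible pairs $(\cN^*,u)$, so $W$ can be chosen to depend only on $\cN$. Let $\cM$ be the set of $\gamma^*$-Markov laws on $[k]^W$. It is a compact polytope. It contains a law $\rho$ with positive entries, namely the Gibbs law on $W$ with potential $\eta^*$ and free boundary.

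For $1\leq r\leq m$ and a function $g$ on $[k]^{L_r}$, define a function $T_rg$ on $[k]^{L_{r+1}}$ by
\[
T_rg(X_{L_{r+1}})=\EE\big[g(X_{L_r})\,\big|\,X_{W\setminus U_r}\big].
\]
By (F2) this makes sense, and the same operator $T_r$ serves for every law in $\cM$. The next lemma says that no signal is cancelled in passing from one layer to the next.

\begin{lemma}\label{lem:prop}
Let $S\subset[k]$ be such that the $S\times S$ submatrix of every $G_z$ is invertible. If $g$ vanishes outside $S^{L_r}$ and $T_rg$ vanishes on $S^{L_{r+1}}$, then $g=0$.
\end{lemma}

\begin{proof}
The hypothesis on $S$ also holds in the direction $-u$. Indeed, fix the labels of all sites other than $0$ and $u$. The Gibbs weight is then a positive matrix indexed by $(x_0,x_u)$. The two conditional laws of one label given the other are obtained from this matrix or its transpose by rescaling the rows.

List the sites of $L_r$ as $a_1,\dots,a_h$ by nonincreasing norm, and let $\Delta_j=U_r\setminus\{a_1,\dots,a_j\}$. We prove by induction on $j$ that
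\begin{equation}\label{eq:ind}
\sum_{x_{\Delta_j}}g(x_{L_r})\rho(x)=0\qquad\text{for all }x_{W\setminus\Delta_j}\in S^{W\setminus\Delta_j}.
\end{equation}
For $j=0$ this is the assumption on $T_rg$.

Assume \eqref{eq:ind} for $j-1$, and put $a=a_j$ and $w=w(a)$. By \eqref{eq:geo}, $w\in L_{r+1}\subset W^\circ$. In particular $g$ does not depend on $x_w$, and
\[
\rho(x)=\gamma^*(x_w|x_{w+\cN^*})\,\rho(x_{W\setminus\{w\}}).
\]
All the sites of $\Delta_{j-1}$ have norm at most $\|a\|$. By \eqref{eq:geo} again, $a$ is the only one of them in $w+\cN^*$. Fix labels in $S$ outside $\Delta_{j-1}\cup\{w\}$. Since $g$ vanishes unless $x_a\in S$, the induction hypothesis reads
\[
\sum_{x_a\in S}\gamma^*(x_w|x_{w+\cN^*})\Big[\sum_{x_{\Delta_j}}g(x_{L_r})\rho(x_{W\setminus\{w\}})\Big]=0\qquad\text{for all }x_w\in S.
\]
The bracket does not depend on $x_w$, and the matrix in front of it, indexed by $(x_a,x_w)\in S^2$, is invertible. So the bracket vanishes for all $x_a\in S$. Multiplying it by $\gamma^*(x_w|x_{w+\cN^*})$ gives \eqref{eq:ind} for $j$.

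For $j=h$ we obtain $g(x_{L_r})\rho(x_{W\setminus U_{r-1}})=0$ for all configurations with values in $S$. As $\rho$ is positive, $g=0$.
\end{proof}

Since the $F_i^*$ are linearly independent, the vectors $(F_i^*(E))_{i\leq k}$, $E\in\cA$, span $\R^k$. Hence there are finite linear combinations $\varphi_1,\dots,\varphi_k$ of indicators of sets of $\cA$ such that $F_i^*(\varphi_j)=\one\{i=j\}$. Replacing $\varphi_k$ by $1-\sum_{j<k}\varphi_j$, we may assume that $\sum_j\varphi_j=1$. For $x\in[k]^\Delta$ write $\varphi_x(y)=\prod_{v\in\Delta}\varphi_{x_v}(y_v)$. We use the uniformly bounded family of functions of $y_W$
\[
\cG_H=\big\{\varphi_x:x\in[k]^W\big\}\cup\big\{h(y_0)\varphi_{x}(y):h\in H,\ x\in[k]^\cN\big\}.
\]
Theorem \ref{th:id} follows from the next lemma, applied to the family $H$ of all measurable functions bounded by one.

\begin{lemma}\label{lem:inv}
Assume (I). There is a modulus $\omega$, linear under (Ia), with the following property. Let $p^*\in\cM$, let $p$ be any law on $[k]^W$, and let $\gamma$, $F$, $H$ and $\delta$ satisfy
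\begin{align}
|p(x)-\gamma(x_0|x_\cN)\,p(x_{W\setminus\{0\}})|&\leq\delta\qquad\text{for all }x\in[k]^W,\label{eq:h1}\\
|P_{p,F}(g)-P_{p^*,F^*}(g)|&\leq\delta\qquad\text{for all }g\in\cG_H.\label{eq:h2}
\end{align}
Then $D_H(\gamma,F)\leq\omega(\delta)$.
\end{lemma}

\begin{proof}
Since $D_H\leq3$, we may assume that $\delta$ is small.

\emph{Step 1: the two fields are related by a matrix.} Let $A_{ij}=F_i(\varphi_j)$. This matrix is bounded and its rows sum to one. Viewing $p$ as a row vector, we have $P_{p,F}(\varphi_x)=(pA^{\otimes W})(x)$ and $P_{p^*,F^*}(\varphi_x)=p^*(x)$. Thus
\begin{equation}\label{eq:pA}
pA^{\otimes W}=p^*+O(\delta).
\end{equation}
The matrix $p^*(x_0,x_\cN)=\gamma^*(x_0|x_\cN)p^*(x_\cN)$, with rows indexed by $x_0$, has rank $k$ by (F1) and the invertibility of $G_z$. So has the matrix $p^*(x_0,x_{W\setminus\{0\}})$, from which it is obtained by summing columns. By compactness of $\cM$, the $k$-th singular values of both matrices are bounded below.

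When $pA^{\otimes W}$ is written as a matrix with rows indexed by $x_0$, it is the product of $A^{\top}$ and a bounded matrix. By \eqref{eq:pA}, the smallest singular value of $A$ is therefore bounded below for small $\delta$. The inverse $B=A^{-1}$ is bounded, its rows sum to one, and
\begin{equation}\label{eq:pB}
p=p^*B^{\otimes W}+O(\delta).
\end{equation}

\emph{Step 2: a constraint on each column of $B$.} Put $U=U_m\setminus\{0\}$, which contains $\cN$, and $R=W\setminus U_m$. Fix $j\in[k]$ and let $b(i)=B_{ij}$. Set all the labels in $U$ equal to $j$, and regard $p$ as a matrix indexed by $(x_0,x_R)$. By \eqref{eq:h1} it is within $\delta$ of a matrix of rank at most one. Multiply it by $A^\top$ on the left and by $A^{\otimes R}$ on the right. By \eqref{eq:pB}, we find that
\begin{equation}\label{eq:M}
M(x_0,x_R)=\sum_{x_U}p^*(x_0,x_U,x_R)\prod_{a\in U}b(x_a)
\end{equation}
is within $O(\delta)$ of a matrix of rank at most one.

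\emph{Step 3a: under (Ia), $B$ is within $O(\delta)$ of a permutation matrix.} Here $U=L_1$. We can write $M=\Gamma P^*$, where
\[
\Gamma(x_0,x_U)=\gamma^*(x_0|x_\cN)\prod_{a\in U}b(x_a),\qquad P^*(x_U,x_R)=p^*(x_U,x_R).
\]
The rows of $P^*$ are linearly independent. Indeed, $gP^*=0$ means that $T_1g(X_{L_2})=0$ almost surely under $p^*$. Then $T_1g=0$ by (F1), and $g=0$ by Lemma \ref{lem:prop} with $S=[k]$. By compactness, $P^*$ has a right inverse that is bounded uniformly over $\cM$. Hence the bounded matrix $\Gamma$ is within $O(\delta)$ of a matrix of rank at most one, and its $2\times2$ minors are $O(\delta)$.

Let $i$ maximize $|b(i)|$. Since $B^{-1}$ is bounded, $|b(i)|\geq c$. Let $i'\neq i$. Consider the configuration on $U$ that equals $i$ everywhere, and the one obtained from it by changing the label at $u$ to $i'$. The two corresponding vectors $\gamma^*(\cdot\,|x_\cN)$ are distinct rows of one matrix $G_z$, so they are linearly independent. A suitable minor of these two columns of $\Gamma$ gives
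\[
|b(i)|^{2\#U-1}\,|b(i')|=O(\delta).
\]
So in each column of $B$ all entries but one are $O(\delta)$. For small $\delta$ the exceptional entries lie in distinct rows, because $B^{-1}$ is bounded. As the rows sum to one, they equal $1+O(\delta)$.

\emph{Step 3b: under (Ib), the distance from $B$ to the permutation matrices tends to zero with $\delta$, uniformly.} Suppose not. By compactness we obtain $p^*\in\cM$ and an invertible matrix $B$, with row sums one and not a permutation matrix, such that \eqref{eq:M} has rank at most one for every column $b$. Some column then has a support $S$ with at least two elements.

For this column, the rows of $M$ indexed by $S$ are linearly dependent. So there is a nonzero function $\xi$ on $[k]$, vanishing outside $S$, such that under $p^*$
\begin{equation}\label{eq:zero}
\EE\Big[\xi(X_0)\prod_{a\in U}b(X_a)\,\Big|\,X_R\Big]=0\qquad\text{almost surely.}
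\end{equation}
Define functions $g_r$ on $[k]^{L_{r+1}}$ by
\[
g_0(x_{L_1})=\sum_i\xi(i)\gamma^*(i|x_{\cN^*}),\qquad g_r=T_r\Big(g_{r-1}\prod_{a\in L_r}b(x_a)\Big),\quad 1\leq r\leq m.
\]
The $S\times S$ submatrices of the $G_z$ are invertible, so $g_0$ does not vanish identically on $S^{L_1}$. If $g_{r-1}$ does not vanish identically on $S^{L_r}$, then the argument of $T_r$ is nonzero and vanishes outside $S^{L_r}$. By Lemma \ref{lem:prop}, $g_r$ does not vanish identically on $S^{L_{r+1}}$. Thus $g_m\neq0$. But conditioning successively on $X_{W\setminus U_r}$, $r=0,\dots,m$, shows that the left-hand side of \eqref{eq:zero} is $g_m(X_{L_{m+1}})$. By (F1) every configuration on $L_{m+1}$ has positive probability, and we have a contradiction.

\emph{Step 4: conclusion.} After permuting the states of the competitor, we have $A=\mathrm{Id}+O(\omega_0(\delta))$ for a modulus $\omega_0(\delta)\geq\delta$, which is linear under (Ia). By \eqref{eq:pA}, $p=p^*+O(\omega_0(\delta))$. Summing \eqref{eq:h1} over the labels outside $\cN\cup\{0\}$ gives
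\[
\big(\gamma(x_0|x_\cN)-\gamma^*(x_0|x_\cN)\big)\,p^*(x_\cN)=O(\omega_0(\delta)),
\]
so $|\gamma-\gamma^*|=O(\omega_0(\delta))$ by (F1). Finally, \eqref{eq:h2} for $g=h(y_0)\varphi_{x_\cN}(y)$ gives
\[
\sum_i\big(F_i(h)-F_i^*(h)\big)\,p^*(i,x_\cN)=O(\omega_0(\delta))\qquad\text{for all }x_\cN .
\]
The $k$-th singular value of the matrix $p^*(i,x_\cN)$ is bounded below. Hence $F_i(h)-F_i^*(h)=O(\omega_0(\delta))$, uniformly in $h\in H$.
\end{proof}

\subsection*{Proof of Lemma \ref{lem:test}}

For a finite window $W'$, let $V_n=\{v:v+W'\subset\Lambda_n\}$, and take $n$ so large that $\#V_n\geq n/2$. Let $\hat p$ and $\hat P$ be the empirical laws of the patterns $X_{v+W'}$ and $Y_{v+W'}$, $v\in V_n$.

\begin{lemma}\label{lem:conc}
Let $X$ be $\gamma$-Markov on $\Lambda_n$ for any kernel $\gamma$, and let the emission distributions be arbitrary. Each of the following variables exceeds $t$ in absolute value with probability at most $Ce^{-cnt^2}$, where $c$ and $C$ depend only on $W'$:
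\begin{enumerate}[label=(\roman*)]
\item the average over $v\in V_n$ of $g(X_{v+W'},Y_{v+W'})-\EE[g(X_{v+W'},Y_{v+W'})\,|\,X]$, for a measurable $g$ with $|g|\leq1$;
\item $\hat p(x)-\gamma(x_w|x_{w+\cN})\,\hat p(x_{W'\setminus\{w\}})$, for $x\in[k]^{W'}$ and $w$ in the interior of $W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $V_n$ into a bounded number of classes, such that the windows $v+W'$ within a class are disjoint. Within a class, the terms in (i) are bounded, centered and independent given $X$. The variable in (ii) is the average of
\[
\one\{X_{v+(W'\setminus\{w\})}=x_{W'\setminus\{w\}}\}\,\big(\one\{X_{v+w}=x_w\}-\gamma(x_w|X_{v+w+\cN})\big).
\]
Within a class, no two of the sites $v+w$ are neighbors. Condition on the labels of all the other sites. By the Markov property the $X_{v+w}$ are then independent with laws $\gamma(\cdot\,|X_{v+w+\cN})$, and the first indicator is fixed. So these terms are also bounded, centered and conditionally independent. In both cases Hoeffding's inequality and a union bound over the classes give the result.
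\end{proof}

Take $W'=W$ and define
\[
E_n=\Big\{\min_{p^*\in\cM}\max_{g\in\cG_H}|\hat P(g)-P_{p^*,F^*}(g)|\leq t\Big\}.
\]
Note that $\#\cG_H\leq C(1+\#H)$, and that $\EE[\hat P(g)|X]=P_{\hat p,F}(g)$ when the emission distributions are $F$.

We use the bound of \citet{Ho52}: the distance from a point to a nonempty polyhedron is at most a constant times the largest violation of its defining linear constraints. The polytope $\cM$ is defined, inside the simplex, by the vanishing of the expressions in Lemma \ref{lem:conc}(ii) with $\gamma=\gamma^*$. Therefore
\begin{equation}\label{eq:hoff}
\PP^*\Big(\min_{p^*\in\cM}|\hat p-p^*|>t\Big)\leq Ce^{-cnt^2}\qquad\text{for all }t>0.
\end{equation}
With Lemma \ref{lem:conc}(i) and a union bound over $\cG_H$, this gives the first inequality.

Now let $X$ be $\gamma$-Markov, with emission distributions $F$. By Lemma \ref{lem:conc}, outside an event of probability at most $C(1+\#H)e^{-cnt^2}$, the law $p=\hat p$ satisfies \eqref{eq:h1} with $\delta=t$, and $|\hat P(g)-P_{\hat p,F}(g)|\leq t$ for all $g\in\cG_H$. If $E_n$ also occurs, then \eqref{eq:h2} holds with $\delta=2t$ for some $p^*\in\cM$, and Lemma \ref{lem:inv} gives $D_H(\gamma,F)\leq\omega(2t)$. This proves the second inequality, with the modulus $t\mapsto\omega(2t)$.

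\subsection*{Proof of Theorem \ref{th:post}}

Let $p_n^*$ be the true density of $Y_{\Lambda_n}$. For a set $\cB$ of parameters put
\[
I_n(\cB)=\int_\cB\frac{p_n^\theta}{p_n^*}(Y_{\Lambda_n})\,\pi(d\theta),
\]
and write $I_n$ when $\cB$ is the whole space. Let $\mathbb{Q}_n$ be the joint law of the parameter, the labels and the observations in the Bayesian model. For every event $E$ concerning these three variables, Bayes' formula gives
\begin{equation}\label{eq:bayes}
\EE^*\big[I_n\,\mathbb{Q}_n(E\,|\,Y_{\Lambda_n})\big]\leq\mathbb{Q}_n(E).
\end{equation}
We bound $I_n$ from below by comparison with the complete data, a device used by \citet{DoOlRo20}. There is a constant $C_0$, depending only on $\cN$, such that $|\log(\mu_n^\eta/\mu_n^{\eta^*})|\leq C_0n|\eta-\eta^*|$.

\begin{lemma}\label{lem:den}
Let $\kappa>0$ and $\pi(\cB)>0$. Suppose that $|\eta-\eta^*|\leq\kappa$ and $\max_iKL(f_i^*,f_i)\leq\kappa$ on $\cB$.
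\begin{enumerate}[label=(\roman*)]
\item If the data come from one field, then almost surely $I_n(\cB)\geq e^{-(C_0+2)\kappa n}$ for $n$ large.
\item If $\max_iKL_2(f_i^*,f_i)\leq\kappa$ on $\cB$, then with probability at least $1-2/(n\kappa)$,
\[
I_n(\cB)\geq\pi(\cB)\,e^{-b_n-(C_0+3)\kappa n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
I_n'=\int_\cB\frac{\mu_n^\eta(X)}{\mu_n^*(X)}\prod_{v\in\Lambda_n}\frac{f_{X_v}(Y_v)}{f^*_{X_v}(Y_v)}\,\pi(d\theta).
\]
Summing over the labels shows that $\EE^*[I_n'|Y_{\Lambda_n}]\leq I_n(\cB)$. Hence
\begin{equation}\label{eq:cmp}
\PP^*\big(I_n'>sI_n(\cB)\big)\leq1/s\qquad\text{for all }s>0.
\end{equation}
Put $\chi_i(y)=\pi(\cB)^{-1}\int_\cB\log(f_i^*/f_i)(y)\,\pi(d\theta)$. This function is $F_i^*$-integrable, with mean in $[0,\kappa]$. By Jensen's inequality,
\[
\log I_n'\geq\log\pi(\cB)-b_n-C_0\kappa n-\sum_{v\in\Lambda_n}\chi_{X_v}(Y_v).
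\]
Given $X$, the last sum consists of $k$ independent sums of i.i.d.\ variables.

In case (i), the strong law of large numbers bounds it by $\kappa n+o(n)$ almost surely. We conclude with $b_n=o(n)$, inequality \eqref{eq:cmp} for $s=n^2$ and the Borel-Cantelli lemma. In case (ii), $F_i^*(\chi_i^2)\leq\kappa$, so the sum exceeds $2\kappa n$ with probability at most $1/(n\kappa)$ by Chebyshev's inequality. We conclude with \eqref{eq:cmp} for $s=e^{n\kappa}$.
\end{proof}

Suppose that (A1) holds and that the data come from one field. By Lemma \ref{lem:den}(i), for every $r>0$ we have $I_n\geq e^{-rn}$ for $n$ large, almost surely. Combining this with \eqref{eq:bayes}, Markov's inequality and the Borel-Cantelli lemma, we obtain for any events $E_n'$ and any $r>0$
\begin{equation}\label{eq:principle}
\mathbb{Q}_n(E_n')=O(e^{-rn})\quad\Longrightarrow\quad\mathbb{Q}_n(E_n'\,|\,Y_{\Lambda_n})\to0\quad\PP^*\text{-almost surely.}
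\end{equation}

To prove a), choose $t>0$ with $\omega(t)\leq\epsilon$ in Lemma \ref{lem:test}. Almost surely $Y_{\Lambda_n}\in E_n$ for $n$ large, and \eqref{eq:principle} applies to $E_n'=\{D_H(\theta)>\epsilon,\ Y_{\Lambda_n}\in E_n\}$.

For b) and c), let $(g_j)$ be a minimal $\delta$-net of $\cF_n$, and let $H_n$ consist of the functions $\mathrm{sign}(g_j-f_i^*)$. Then $\#H_n\leq kN(\delta,\cF_n)$. If a density $f'$ is within $\delta$ of $g_j$ and $h=\mathrm{sign}(g_j-f_i^*)$, then
\[
\|f'-f_i^*\|_{L_1(\lambda)}\leq\delta+\int h\,(g_j-f_i^*)\,d\lambda\leq2\delta+\int h\,(f'-f_i^*)\,d\lambda .
\]
Hence $D(\theta)\leq D_{H_n}(\theta)+2\delta$ whenever $f\in\cF_n^k$. With the set $E_n$ associated with $H_n$ and $t$, Lemma \ref{lem:test} gives
\begin{multline}\label{eq:main}
\PP^*(Y_{\Lambda_n}\notin E_n)+\mathbb{Q}_n\big(D(\theta)>\omega(t)+2\delta,\ Y_{\Lambda_n}\in E_n\big)\\
\leq\pi_f\big((\cF_n^k)^c\big)+CN(\delta,\cF_n)e^{-cnt^2}.
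\end{multline}

For b), choose $t,\delta>0$ with $\omega(t)+2\delta\leq\epsilon$, and use (A2) with $\zeta=ct^2/2$. The right-hand side of \eqref{eq:main} is exponentially small, and we conclude as in a).

For c), Lemma \ref{lem:den}(ii) with $\kappa=\tilde\epsilon_n^2$ gives a constant $c_3$ such that $I_n\geq e^{-c_3n\tilde\epsilon_n^2}$ with probability tending to one. Use (B2) with $c_2=c_3+1$, and take $\delta=\epsilon_n$ and $t=M'\epsilon_n$. For $M'$ large, the right-hand side of \eqref{eq:main} is $O(e^{-(c_3+1)n\tilde\epsilon_n^2})$. Since $\omega$ is linear, $\omega(t)+2\delta=M\epsilon_n$ for a constant $M$. By \eqref{eq:bayes},
\[
\EE^*\pi(D(\theta)>M\epsilon_n|Y_{\Lambda_n})\leq\PP^*(Y_{\Lambda_n}\notin E_n)+\PP^*\big(I_n<e^{-c_3n\tilde\epsilon_n^2}\big)+O\big(e^{-n\tilde\epsilon_n^2}\big)\to0 .
\]

\subsection*{Proof of Theorem \ref{th:seg}}

Fix a local classifier $\psi$ with window $W'$. In this proof constants may depend on $\psi$. For a permutation $\sigma$ put
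\[
g_\sigma=\sum_{x\in[k]^{W'}}F_x^*\big(\psi\neq\sigma(x_0)\big)\,\varphi_x,\qquad \hat e_n=\min_\sigma\hat P(g_\sigma).
\]
The statistic $\hat e_n$ does not involve the labels. By construction,
\begin{equation}\label{eq:unb}
F_x(g_\sigma)-F_x\big(\psi\neq\sigma(x_0)\big)
\end{equation}
vanishes for all $x$ and $\sigma$ when $F=F^*$. Lemma \ref{lem:conc}(i) and the Borel-Cantelli lemma give $e_n(\psi,X)-\hat e_n\to0$, $\PP^*$-almost surely.

Choose a finite partition of $\R^q$ through which both $\psi$ and the $\varphi_i$ factor, and let $H$ consist of the indicators of its cells. Expression \eqref{eq:unb} is a polynomial in the probabilities of the cells. If $D_H(\theta)\leq\epsilon$, it is therefore at most $C\epsilon$ in absolute value after a permutation of the states, and such a permutation does not change $e_n$. Write $X'$ for the labels in the Bayesian model. By Lemma \ref{lem:conc}(i), the event
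\[
\big\{D_H(\theta)\leq\epsilon,\ |e_n(\psi,X')-\hat e_n|>(C+1)\epsilon\big\}
\]
has exponentially small probability under $\mathbb{Q}_n$. By \eqref{eq:principle} and Theorem \ref{th:post}a), the posterior probability of $\{|e_n(\psi,X')-\hat e_n|>(C+1)\epsilon\}$ tends to zero almost surely. All these variables are bounded and $\epsilon$ is arbitrary, so $\bar e_n(\psi)-\hat e_n\to0$ almost surely. There are countably many classifiers, which proves the first claim.

Now let $X$ be stationary and ergodic. The ergodic theorem for cubes and Lemma \ref{lem:conc}(i) give $e_n(\psi,X)\to r(\psi)$ almost surely, where $r(\psi)=\min_\sigma\PP^*(\psi(Y_{W'})\neq\sigma(X_0))$. By the first claim, $e_n(\hat\psi_{n,M},X)\to\min_{j\leq M}r(\psi_j)$. Every $r(\psi)$ is at least the error of the oracle. Conversely, take windows increasing to $\Z^d$ and finer and finer partitions that generate $\cA$. The conditional law of $X_0$ given the cells observed in the window converges to $\PP^*(X_0=\cdot\,|Y_{\Z^d})$, by the martingale convergence theorem. Its modes are local classifiers whose errors converge to that of the oracle.

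\section{Other proofs}\label{app:other}

\subsection*{Proof of Proposition \ref{prop:md}}

Enumerate as $R_1,R_2,\dots$ the rectangles $\prod_{v\in W}E_v$ with $E_v\in\cA$. For a finite family $H$ containing the constant $1$, put
\[
\Delta_H(P,P')=\sum_{j\geq1}2^{-j}\max_{h\in H}\big|(P-P')\big(h(y_0)\one_{R_j}\big)\big|.
\]
Let $(\hat\gamma,\tilde p,\tilde F)$ minimize $\Delta_H(\hat P,P_{p,F})$, up to $n^{-1/2}$, over the triples $(\gamma,p,F)$ such that $p$ is $\gamma$-Markov on $W$. The pseudometric $\Delta_H$ is totally bounded. The search can thus be restricted to a countable dense set, which makes the choice measurable.

Let $p^*$ be a point of $\cM$ closest to $\hat p$. Integrating the tail bounds of Lemma \ref{lem:conc}(i) and \eqref{eq:hoff} gives
\[
\EE^*\Delta_H(\hat P,P_{p^*,F^*})\leq C\sqrt{(1+\log\#H)/n}.
\]
The triple $(\gamma^*,p^*,F^*)$ is a candidate in the minimization. By the triangle inequality, a bound of the same form holds for $\EE^*\Delta_H(P_{\tilde p,\tilde F},P_{p^*,F^*})$. Each $\varphi_x$ is a fixed finite linear combination of the $\one_{R_j}$. So \eqref{eq:h1} and \eqref{eq:h2} hold with $\delta=C\Delta_H(P_{\tilde p,\tilde F},P_{p^*,F^*})$, and Lemma \ref{lem:inv} yields
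\[
\EE^*D_H(\hat\gamma,\tilde F)\leq C\sqrt{(1+\log\#H)/n}.
\]
Taking $H=\{1\}$ proves a).

For b) we use the device of \citet{Ya85}. Let $(g_j)$ be a minimal $\epsilon$-net of $\cF'$ made of densities, and let $H$ consist of $1$ and the functions $\mathrm{sign}(g_j-g_l)$. Write $\|\nu\|_H=\max_{h\in H}|\nu(h)|$, so that $\|(g_j-g_l)\lambda\|_H=\|g_j-g_l\|_{L_1(\lambda)}$. Let $\hat f_i$ be a point $g_j$ of the net that minimizes $\|g_j\lambda-\tilde F_i\|_H$, and let $\hat F_i=\hat f_i\lambda$. Comparing with a point of the net within $\epsilon$ of $f_i^*$, we get for every $\sigma$
\[
\|\hat f_{\sigma(i)}-f_i^*\|_{L_1(\lambda)}\leq3\epsilon+2\|\tilde F_{\sigma(i)}-F_i^*\|_H .
\]
Hence $D(\hat\gamma,\hat F)\leq3\epsilon+2D_H(\hat\gamma,\tilde F)$, which proves b).

\subsection*{Proof of Proposition \ref{prop:potts}}

Up to multiplication on both sides by positive diagonal matrices, $G_z$ is the matrix with $e^{J_u}$ on the diagonal and $1$ elsewhere. The principal minors of order $s$ of the latter equal $(e^{J_u}-1)^{s-1}(e^{J_u}+s-1)$, which is nonzero when $J_u\neq0$. Taking $\cN^*=\{w:J_w\neq0\}$ for (Ib) and $\cN^*=\cN$ for (Ia) proves a).

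With $\cN^*=\cN$ and a fixed vertex $u$, the product of all principal minors of all the $G_z$ is a real analytic function of $\eta$. By the computation above it is not identically zero. This proves b).

For c), recall that two distinct probability measures are linearly independent. If $Y$ is not i.i.d., then $F_1^*\neq F_2^*$ and some coupling is nonzero, so a) and Corollary \ref{cor:id} apply. If $Y$ is i.i.d., its law is obtained from any hidden field by taking both emission distributions equal to the law of $Y_0$.

\subsection*{Proof of Proposition \ref{prop:dp}}

Take for $\cA$ the algebra of finite and cofinite sets of integers. Choose $l_0$ such that the $\varphi_i$ are constant on $\{l>l_0\}$ and $\max_iF_i^*(l>l_0)\leq\epsilon$. Let $H=\{\one_{\{l\}}:l\leq l_0\}$ and $\mathcal U=\{D_H(\theta)>\epsilon/l_0\}$. Outside $\mathcal U$ we have $D(\theta)\leq5\epsilon$, so it is enough to show that $\pi(\mathcal U|Y_{\Lambda_n})\to0$. Lemma \ref{lem:test} gives $r>0$ and sets $E_n$, depending only on the variables $\min(Y_v,l_0+1)$, such that $\PP^*(Y_{\Lambda_n}\notin E_n)\leq Ce^{-rn}$ and $E_n$ has probability at most $Ce^{-rn}$ under every $\theta\in\mathcal U$.

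Let $\kappa>0$ be small, and choose $l_1\geq l_0$ with $\max_iF_i^*(l>l_1)\leq\kappa$. Put $\tilde Y_v=\min(Y_v,l_1+1)$, and mark with a tilde the emission densities and likelihoods of these truncated observations. Let $T=\{v\in\Lambda_n:Y_v>l_1\}$. By Lemma \ref{lem:conc}(i), almost surely $\#T\leq2\kappa n$ for $n$ large.

Under the Dirichlet process, $\tilde f_i$ has a Dirichlet distribution with positive parameters. It is independent of the normalized restriction $f_i^{>}$ of $f_i$ to $\{l>l_1\}$. Let $\tau(x_T)>0$ be the prior expectation of $\prod_{v\in T}f^{>}_{x_v}(Y_v)$, and let $\bar x_T$ maximize it. The posterior law of $(\eta,\tilde f)$ has a density with respect to the prior that is proportional to
\[
\Phi(\theta)=\sum_x\mu_n^\eta(x)\,\frac{\tau(x_T)}{\tau(\bar x_T)}\prod_{v\in\Lambda_n}\tilde f_{x_v}(\tilde Y_v)\ \leq\ \tilde p_n^\theta(\tilde Y).
\]
The set $\mathcal U$ depends only on $(\eta,\tilde f)$, and $E_n$ only on $\tilde Y$. By the bounds on $E_n$, Markov's inequality and the Borel-Cantelli lemma, almost surely for $n$ large
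\begin{equation}\label{eq:num}
\int_{\mathcal U}\Phi\,d\pi\leq e^{-rn/2}\,\tilde p_n^*(\tilde Y).
\end{equation}

Now consider
\[
\cB=\Big\{|\eta-\eta^*|\leq3\kappa,\ \min_i\tilde f_i(l_1+1)\geq\kappa,\ \max_iKL(\tilde f_i^*,\tilde f_i)\leq3\kappa\Big\}.
\]
This set contains a neighborhood of the point $\eta=\eta^*$, $\tilde f_i=(1-2\kappa)\tilde f_i^*+2\kappa\one_{\{l_1+1\}}$, so $\pi(\cB)>0$. For $\theta\in\cB$, replacing $x_T$ by $\bar x_T$ multiplies $\mu_n^\eta(x)\prod_v\tilde f_{x_v}(\tilde Y_v)$ by at least $(c\kappa)^{\#T}$, where $c$ does not depend on $\kappa$ or $l_1$. This replacement is a $k^{\#T}$-to-one map. Keeping only the terms of $\Phi$ with $x_T=\bar x_T$, we obtain
\[
\Phi(\theta)\geq(c\kappa/k)^{\#T}\,\tilde p_n^\theta(\tilde Y).
\]
Lemma \ref{lem:den}(i), applied to the truncated model, shows that almost surely for $n$ large
\[
\int\Phi\,d\pi\geq(c\kappa/k)^{2\kappa n}\,e^{-3(C_0+2)\kappa n}\,\tilde p_n^*(\tilde Y).
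\]
Since $r$ does not depend on $\kappa$, we can choose $\kappa$ so that the right-hand side is at least $e^{-rn/4}\tilde p_n^*(\tilde Y)$. With \eqref{eq:num}, this gives $\pi(\mathcal U|Y_{\Lambda_n})\leq e^{-rn/4}$ for $n$ large, almost surely.

\end{document}
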